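\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,times}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newenvironment{pf}[1][Proof]{\par\noindent{\sc #1.}\ }{\hfill$\square$\par\bigskip}

\def\eps{\varepsilon}
\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\XX{{\mathbb X}}
\def\I{{\mathcal I}}
\def\Hs{{\mathcal H}}
\def\U{{\mathcal U}}
\def\one{{\mathbf 1}}
\def\e{{\mathbf e}}
\def\y{{\mathbf y}}
\def\z{{\mathbf z}}
\def\w{{\mathbf w}}
\def\uu{{\mathbf u}}
\def\vv{{\mathbf v}}

\begin{document}

\title{Rearrangement inequalities for supermodular\\ integrands by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burchard and Hajaiej proved that the Hardy-Littlewood and Riesz
inequalities on $\RR^n$, $\Sp^n$, and $\HH^n$ extend to supermodular
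Borel integrands, and described the equality cases. We give a short,
self-contained proof of both theorems in full generality. Rounding the
arguments of the integrand down to a grid that contains its jumps reduces
the inequalities to step functions, which are symmetrized up to any
prescribed error by finitely many greedy polarizations. The proof uses
neither Sklar's theorem, nor the inequalities for continuous integrands,
nor compactness in a function space.
\end{abstract}

\section{Introduction}

Symmetric decreasing rearrangement gathers the large values of a function
around one point. It should therefore increase functionals that reward
several functions for being large at the same place, or at nearby places.
The model cases are the Hardy-Littlewood inequality for $\int uv$ and the
Riesz inequality for $\iint u(x)v(x')K(|x-x'|)$ with a nonincreasing
kernel~\cite{HLP}. Replacing the product by a function $F$ of $m\ge2$
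variables leads to the {\em extended Hardy-Littlewood inequality}
\begin{equation}\label{eq:HL}
\int F(u_1(x),\dots,u_m(x))\,dx\le\int F(u_1^*(x),\dots,u_m^*(x))\,dx
\end{equation}
and the {\em extended Riesz inequality}
\begin{equation}\label{eq:Riesz}
\int F(u_1(x_1),\dots,u_m(x_m))\,K({\bf x})\,d{\bf x}
\le\int F(u_1^*(x_1),\dots,u_m^*(x_m))\,K({\bf x})\,d{\bf x}\,.
\end{equation}
Here ${\bf x}=(x_1,\dots,x_m)$ and
$K({\bf x})=\prod_{i<j}K_{ij}(d(x_i,x_j))$, where the $K_{ij}$ are
nonnegative and nonincreasing.

The natural hypothesis is that $F$ be {\em supermodular}, that is,
\begin{equation}\label{eq:super}
\Delta_{ij}F:=F(\y+h\e_i+k\e_j)-F(\y+h\e_i)-F(\y+k\e_j)+F(\y)\ge0
\end{equation}
for all $i\ne j$, all $\y\in\RR^m_+=[0,\infty)^m$, and all $h,k>0$.
Burchard and Hajaiej~\cite{BH} showed that no continuity is needed. They
transformed a general integrand into a continuous one, and then invoked
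theorems of Brock~\cite{Brock} and Draghici~\cite{Draghici}, which in turn
rest on a convergence theorem for two-point rearrangements.

The purpose of this paper is to replace that chain of results by a direct
argument. We leave the integrand as it is and simplify the functions
instead. Once they take only finitely many values, the regularity of $F$
is irrelevant.

\section{Statement of the results}

Throughout, $\XX$ is one of $\RR^n$, $\Sp^n$, $\HH^n$ with $n\ge1$, with
distance $d$, volume $\lambda$, and a base point $x^*$. A measurable
function $u:\XX\to[0,\infty)$ {\em vanishes at infinity} if
$\lambda\{u>t\}<\infty$ for every $t>0$. For a set $A$ of finite measure,
$A^*$ is the closed ball about $x^*$ of the same measure, and $u^*$ is the
nonincreasing function of $d(\cdot,x^*)$ with $\{u^*>t\}=\{u>t\}^*$ up to
null sets. Changes on null sets affect none of our integrals. We therefore
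take all functions to be Borel, and understand the equality and constancy
of functions in the theorems to hold almost everywhere. The kernels
$K_{ij}$ are finite on $(0,\infty)$. We write $\Delta_{ij}F>0$ if
Eq.~\eqref{eq:super} is strict for the pair $i,j$ and all $\y,h,k$.

The following are Theorems 1 and 2 of~\cite{BH}. In both, $F$ is a
supermodular Borel function on $\RR^m_+$ with $F({\bf 0})=0$ and negative
part $F_-$, and $u_1,\dots,u_m$ are nonnegative functions on $\XX$ that
vanish at infinity.

\begin{Theorem}\label{thm:HL}
{\bf (Extended Hardy-Littlewood inequality.)}
If $\int F_-(u_\ell(x)\e_\ell)\,dx<\infty$ for each $\ell$, then
Eq.~\eqref{eq:HL} holds.

If its two sides are finite and equal, and $\Delta_{ij}F>0$ for some
$i\ne j$, then
\begin{equation}\label{eq:comonotone}
\bigl(u_i(x)-u_i(x')\bigr)\bigl(u_j(x)-u_j(x')\bigr)\ge0
\end{equation}
for almost every pair $(x,x')$. If moreover $u_i=u_i^*$ is strictly
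radially decreasing, then $u_j=u_j^*$.
\end{Theorem}

\begin{Theorem}\label{thm:Riesz}
{\bf (Extended Riesz inequality.)}
If $\int F_-(u_\ell(x_\ell)\e_\ell)K({\bf x})\,d{\bf x}<\infty$ for each
$\ell$, then Eq.~\eqref{eq:Riesz} holds.

Suppose that its two sides are finite and equal, and that every kernel is
positive at all distances less than ${\rm diam}\,\XX$. Form a graph
$\Gamma_0$ on $\{1,\dots,m\}$ by joining those pairs whose kernel is
strictly decreasing. If $i\ne j$ lie in one component of $\Gamma_0$, if
$\Delta_{ij}F>0$, and if neither $u_i$ nor $u_j$ is constant, then there is
a translation $\tau$ with $u_i=u_i^*\circ\tau$ and $u_j=u_j^*\circ\tau$.
\end{Theorem}

The integrals may equal $+\infty$. On $\Sp^n$ and $\HH^n$, a translation
is an isometry that slides points along a geodesic. The function
$u^*\circ\tau$ depends only on the point $p=\tau^{-1}x^*$, so the last
conclusion says that $u_i$ and $u_j$ decrease radially about a common
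center.

\section{Related work}

Supermodularity was identified as the right condition by
Lorentz~\cite{Lorentz}. For continuous integrands, the case $m=2$ is due to
Crowe-Zweibel-Rosenbloom~\cite{CZR} and Almgren-Lieb~\cite{AL} (see also
the book~\cite{Baernstein}), and the case $m>2$ to Brock~\cite{Brock} and
Draghici~\cite{Draghici}. The last two authors approximate $u^*$ by
iterated polarizations, relying on compactness arguments of
Baernstein-Taylor~\cite{BT} and Brock-Solynin~\cite{BSol}. The passage to
Borel integrands in~\cite{BH} uses a cutoff lemma and a version of Sklar's
theorem. The latter factors $F$ through a Lipschitz function by extending
it across its jumps one variable at a time, and checks that every extension
remains supermodular. The equality statement of Theorem~\ref{thm:Riesz}
uses in addition a characterization of radial functions from~\cite{BS}. We
know of no other proof of Theorem~\ref{thm:Riesz} in this generality.
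C\^ot\'e-Wang~\cite{CW} have shown that the integrability hypothesis in
Theorem~\ref{thm:HL} cannot simply be dropped.

Several of our ingredients are known; all are proved below.
Lemma~\ref{lem:lattice} is classical. Lemma~\ref{lem:2pt} is due to Brock
and Draghici, with equality cases from~\cite{BH}. Its expansion over graphs
appears in~\cite{BS,Mor}, and is the random-cluster expansion of
Fortuin-Kasteleyn~\cite{FK}. That a random polarization reduces the
distance of a set from the ball by a multiple of its square was found by
Burchard-Fortier~\cite{BF} on $\RR^n$ and by Burchard~\cite{Brate} on
$\Sp^n$. Lemmas~\ref{lem:average} and~\ref{lem:greedy} are versions of
their estimate that need no explicit Jacobian. Moroz-Van
Schaftingen~\cite[Lemma 5.4]{MVS} located the center of a single function
on $\RR^n$ by maximizing a convolution, and Lemma~\ref{lem:center} adapts
their device to pairs of functions on $\XX$. From~\cite{BH} we also keep
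the subtraction of one-variable terms, the bound on increments of $F$ by
increments of one-variable functions, the observation that a non-constant
function cannot be invariant under an open set of reflections, and
Beckner's reduction~\cite{Beckner} of equality cases to two-point equality
cases.

What we add is Lemma~\ref{lem:round}, which makes the factorization and the
theory for continuous integrands unnecessary, and the resulting direct
route to both theorems.

\section{Outline of the arguments}

We treat the two inequalities together. For $\uu=(u_1,\dots,u_m)$, write
$$
\I(\uu)=\int_{\XX^m}F(u_1(x_1),\dots,u_m(x_m))\,d\mu({\bf x})\,,
$$
where $\mu$ is the image of $\lambda$ under $x\mapsto(x,\dots,x)$ in
Theorem~\ref{thm:HL}, and $d\mu=K\,d{\bf x}$ in Theorem~\ref{thm:Riesz}.

There are three steps. First, $\I(\uu)$ is an increasing limit of values
of $\I$ on step functions (Section~\ref{sec:mono}). Second, polarization
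increases $\I$. Third, finitely many polarizations bring step functions
below their rearrangements outside a set of small measure. The second and
third steps are in Section~\ref{sec:2pt}. The third follows from one
averaging inequality, which also serves for both equality statements. The
pieces are assembled in Section~\ref{sec:proofs}.

Beyond basic integration theory, we use only Lebesgue's density theorem
and the fact that a smooth map between manifolds of equal dimension
enlarges volume at most by the supremum of its Jacobian.

\section{Monotone functions}\label{sec:mono}

Eq.~\eqref{eq:super} says that $F$ has {\em increasing differences}: the
increment $F(\y+h\e_i)-F(\y)$ is nondecreasing in each $y_j$ with $j\ne i$.
Both lemmas of this section follow by changing one coordinate at a time.
Coordinatewise maxima and minima are denoted by $\vee$ and $\wedge$.

\begin{lemma}\label{lem:lattice} {\bf (Lattice inequality.)}
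If $F$ is supermodular, then for all $\z,\w\in\RR^m_+$,
$$
F(\z)+F(\w)\le F(\z\vee\w)+F(\z\wedge\w)\,.
$$
The inequality is strict if $\Delta_{ij}F>0$ and $(z_i-w_i)(z_j-w_j)<0$.
\end{lemma}

\begin{pf}
Raise the coordinates with $z_\ell<w_\ell$ from $z_\ell$ to $w_\ell$, one
after the other. This leads from $\z\wedge\w$ to $\w$, and also from $\z$
to $\z\vee\w$. The second path lies above the first by the vector
$(\z-\w)_+$, which vanishes in the coordinates being raised. Hence each
step increases $F$ at least as much on the second path as on the first. If
$\Delta_{ij}F>0$ and, say, $z_i>w_i$ and $z_j<w_j$, then the step in
coordinate $j$ increases it strictly more.
\end{pf}

\begin{lemma}\label{lem:round} {\bf (Rounding.)}
Let $F$ be supermodular and nondecreasing in each variable. There are
nondecreasing functions $g_k:\RR_+\to\RR_+$, each with finitely many
values, such that $g_k(t)\le g_{k+1}(t)\le t$ and
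$$
F(g_k(y_1),\dots,g_k(y_m))\uparrow F(\y)
\qquad\mbox{for every }\y\in\RR^m_+\,.
$$
\end{lemma}

\begin{pf}
For $1\le i\le m$ and each positive integer $L$, let
$\phi_{i,L}(t)=F(L,\dots,t,\dots,L)$, with $t$ in position $i$. These
countably many monotone functions have countably many discontinuities.
Choose a dense sequence $s_0=0,s_1,s_2,\dots$ in $\RR_+$ that contains them
all, and set
$$
g_k(t)=\max\{s_j:\ j\le k,\ s_j\le t\}\,.
$$
Then $\phi_{i,L}(g_k(t))\to\phi_{i,L}(t)$ for every $t$. Indeed, either $t$
belongs to the sequence and $g_k(t)=t$ eventually, or $\phi_{i,L}$ is
continuous at $t$ and $g_k(t)\to t$. Given $\y$, take $L\ge\max y_i$ and
round the coordinates one at a time. By increasing differences,
$$
0\le F(\y)-F(g_k(y_1),\dots,g_k(y_m))
\le\sum_{i=1}^m\bigl(\phi_{i,L}(y_i)-\phi_{i,L}(g_k(y_i))\bigr)\to0\,.
$$
The convergence is monotone because $F$ is nondecreasing.
\end{pf}

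\section{Two-point rearrangements}\label{sec:2pt}

The open half-spaces $H$ of $\XX$ form an $n$-dimensional manifold $\Hs$,
and the reflection $\sigma x=\sigma_Hx$ across $\partial H$ depends
smoothly on $(H,x)$. Explicitly, on $\RR^n$ we have
$H=\{x\cdot\omega>t\}$ and $\sigma x=x-2(x\cdot\omega-t)\omega$, with
$|\omega|=1$ and $t\in\RR$. On the sphere and the hyperboloid in
$\RR^{n+1}$ we have $H=\{\langle x,\omega\rangle>0\}$ and
$\sigma x=x-2\langle x,\omega\rangle\omega$, with
$\langle\omega,\omega\rangle=1$ in the Euclidean or Minkowski form. In all
cases,
\begin{equation}\label{eq:closer}
d(x,x')<d(x,\sigma x')\qquad(x,x'\in H)\,.
\end{equation}
Two points $a\ne b$ are exchanged by exactly one reflection. Its half-space
$\{d(\cdot,a)<d(\cdot,b)\}$ depends continuously on $(a,b)$.

The {\em polarization} $u^H$ equals $\max\{u,u\circ\sigma\}$ on $H$ and
$\min\{u,u\circ\sigma\}$ elsewhere. It is equimeasurable with $u$. Sets are
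polarized through their indicator functions, and $\{u^H>t\}=\{u>t\}^H$.
Rearrangements of $\uu$ are taken componentwise.

\begin{lemma}\label{lem:2pt} {\bf (Two-point inequalities.)}
If $F$ is nonnegative, Borel, and supermodular, then
$\I(\uu)\le\I(\uu^H)$ for every half-space $H$.

Suppose that the two sides are finite and equal, and that
$\Delta_{ij}F>0$. In the Hardy-Littlewood case,
Eq.~\eqref{eq:comonotone} holds with $x'=\sigma x$ for almost every $x$. In
the Riesz case, if the kernels and the pair $i,j$ are as in the equality
statement of Theorem~\ref{thm:Riesz}, then
\begin{equation}\label{eq:signs}
\bigl(u_i(x)-u_i(\sigma x)\bigr)\bigl(u_j(x')-u_j(\sigma x')\bigr)\ge0
\qquad\mbox{for a.e. }(x,x')\in H\times H\,.
\end{equation}
\end{lemma}

\begin{pf}
{\em The Hardy-Littlewood case:} Apply Lemma~\ref{lem:lattice} with
$\z=\uu(x)$ and $\w=\uu(\sigma x)$, and integrate over $x\in H$. Both
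claims follow.

\smallskip
{\em The Riesz case:} Fix distinct $x_1,\dots,x_m\in H$, and put
$z_\ell=u_\ell(x_\ell)$ and $w_\ell=u_\ell(\sigma x_\ell)$. For
$S\subset\{1,\dots,m\}$, let $\y^S$ have coordinates $w_\ell$ on $S$ and
$z_\ell$ off $S$. If the points $x_\ell$ with $\ell\in S$ are reflected,
the kernel of a pair $\alpha<\beta$ takes the value
$a_{\alpha\beta}=K_{\alpha\beta}(d(x_\alpha,\sigma x_\beta))$ when $S$
contains exactly one of $\alpha,\beta$. Otherwise it takes a value
$a_{\alpha\beta}+b_{\alpha\beta}$, where $b_{\alpha\beta}\ge0$ by
Eq.~\eqref{eq:closer}. Multiplying out the product of the kernels gives
$$
\I(\uu)=\int_{H^m}\sum_\Gamma C_\Gamma T_\Gamma\,d{\bf x}\,,\qquad
C_\Gamma=\prod_{\alpha\beta\in\Gamma}b_{\alpha\beta}
\prod_{\alpha\beta\notin\Gamma}a_{\alpha\beta}\,,\qquad
T_\Gamma=\sum_S F(\y^S)\,,
$$
where $\Gamma$ runs over the graphs on $\{1,\dots,m\}$, and $S$ over the
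unions of components of $\Gamma$.

Polarization sorts each pair $(z_\ell,w_\ell)$ into decreasing order. Sort
first only the pairs in one component $V$ of $\Gamma$. For each $S$
disjoint from $V$, this replaces $\y^S$ and $\y^{S\cup V}$ by their maximum
and minimum, so $T_\Gamma$ does not decrease, by Lemma~\ref{lem:lattice}.
Treating the components in turn proves the inequality.

Under the hypotheses for equality, $C_{\Gamma_0}>0$ almost everywhere on
$H^m$, so sorting leaves $T_{\Gamma_0}$ unchanged almost everywhere. Start
with the component containing $i$ and $j$. The strict part of
Lemma~\ref{lem:lattice} gives $(z_i-w_i)(z_j-w_j)\ge0$, which is
Eq.~\eqref{eq:signs}.
\end{pf}

The next lemma says that a set of pairs of positive measure is always
detected by a single reflection.

\begin{lemma}\label{lem:average} {\bf (Averaging over reflections.)}
For each closed ball $B\subset\XX$ there is a constant $C$ such that every
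Borel set $E\subset B\times B$ satisfies
$$
(\lambda\times\lambda)(E)\le C\,\lambda\{x:\ (x,\sigma x)\in E\}
$$
for some reflection $\sigma$. In particular, a Borel set
$E\subset\XX\times\XX$ is null if $\{x:(x,\sigma x)\in E\}$ is null for
every $\sigma$.
\end{lemma}

\begin{pf}
Let $\nu$ be a Riemannian volume on $\Hs$, and $\Hs_B$ the compact set of
half-spaces whose boundary meets $B$. For $x\in B$, the smooth map
$H\mapsto\sigma_Hx$ sends $\Hs_B$ onto a set containing $B\setminus\{x\}$.
Its Jacobian on $\Hs_B$ is bounded by a constant $J$ independent of
$x\in B$. Hence
$$
\lambda\{x':(x,x')\in E\}\le J\,\nu\{H\in\Hs_B:(x,\sigma_Hx)\in E\}\,.
$$
Integrating in $x$ gives
$(\lambda\times\lambda)(E)\le
J\int_{\Hs_B}\lambda\{x:(x,\sigma_Hx)\in E\}\,d\nu(H)$.
Take $C=J\nu(\Hs_B)$, and choose $H$ where the integrand is at least its
average. For the last claim, exhaust $\XX$ by balls.
\end{pf}

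\begin{lemma}\label{lem:greedy} {\bf (Greedy polarization.)}
Let $u_1,\dots,u_m\ge0$ take finitely many values and vanish outside a
closed ball $B$ about $x^*$. For every $\eps>0$, finitely many
polarizations transform $\uu$ into some $\vv$ with
$\lambda\{v_i>u_i^*\}\le\eps$ for all $i$.
\end{lemma}

\begin{pf}
We use only half-spaces $H$ that contain $x^*$. Then $A^H$ arises from a set
$A\subset B$ by moving each point of $A\setminus H$ to its mirror image,
provided that this is not already in $A$. By Eq.~\eqref{eq:closer}, the
moved points come closer to $x^*$, so none leaves $B$ or $A^*$. Thus the
{\em defect} $\lambda(A\setminus A^*)=\lambda(A^*\setminus A)$ cannot
increase.

Suppose that the defect of $A$ is at least $\delta>0$.
Lemma~\ref{lem:average}, applied to
$E=(A^*\setminus A)\times(A\setminus A^*)$, yields a reflection for which
$$
Z=\{x\in A^*\setminus A:\ \sigma x\in A\setminus A^*\}
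$$
has measure at least $\delta^2/C$. Each $x\in Z$ is strictly closer to
$x^*$ than $\sigma x$ is. So one of the two half-spaces of $\sigma$
contains both $x^*$ and $Z$. The corresponding polarization moves
$\sigma Z$ into $A^*$, and lowers the defect by at least $\delta^2/C$.

Let $T$ consist of $0$ and the values of the $u_i$, and consider the
finitely many level sets $\{u_i>t\}$ with $t\in T$. As long as one of them
has defect at least $\delta=\eps/|T|$, polarize all the functions as above.
Each step lowers the sum of the defects by at least $\delta^2/C$, so the
process stops, at some $\vv$. Up to a null set, $\{v_i>u_i^*\}$ is covered
by the sets $\{v_i>t\}\setminus\{v_i>t\}^*$ with $t\in T$, each of which
has measure less than $\delta$.
\end{pf}

The remaining two lemmas are needed only for the equality statements.

\begin{lemma}\label{lem:radial} {\bf (Radial monotonicity.)}
Let $v$ vanish at infinity. If $v(x)\ge v(x')$ for almost all pairs with
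$d(x,p)<d(x',p)$, then $v=v^*\circ\tau$ for any isometry $\tau$ that takes
$p$ to $x^*$.
\end{lemma}

\begin{pf}
Let $A=\{v>t\}$ with $t>0$, and let $B$ be the closed ball about $p$ of the
same measure. By hypothesis, $(B\setminus A)\times(A\setminus B)$ is null.
Its factors have equal measure, so both are null.
\end{pf}

\begin{lemma}\label{lem:center} {\bf (Common center.)}
Let $u,v$ be non-constant functions that vanish at infinity. Assume that
for every half-space $H$,
$$
\bigl(u(x)-u(\sigma x)\bigr)\bigl(v(x')-v(\sigma x')\bigr)\ge0
\qquad\mbox{for a.e. }(x,x')\in H\times H\,.
$$
Then $u=u^*\circ\tau$ and $v=v^*\circ\tau$ for one translation $\tau$.
\end{lemma}

\begin{pf}
Choose $A=\{u>t\}$, with $t>0$, such that neither $A$ nor its complement is
null. The function $\Phi_A(p)=\int_Ae^{-d(x,p)}\,dx$ is continuous and
positive, and tends to zero at infinity if $\XX$ is not compact. Let $p$ be
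any point where it attains its maximum. For every $H$,
\begin{equation}\label{eq:potential}
\Phi_A(p)-\Phi_A(\sigma p)=\int_H\bigl(\one_A(x)-\one_A(\sigma x)\bigr)
\bigl(e^{-d(x,p)}-e^{-d(\sigma x,p)}\bigr)\,dx\,,
\end{equation}
and the second factor is positive when $p\in H$. We claim that
\begin{equation}\label{eq:claim}
v\ge v\circ\sigma\quad\mbox{a.e. on $H$, whenever }p\in H\,.
\end{equation}

Let $\U$ be the set of half-spaces $H\ni p$ for which this fails. Failure
means that $\lambda((H\cap\sigma A')\setminus A')>0$ for some level set
$A'=\{v>s\}$ with $s>0$. This measure is continuous in $H$ (approximate
$\one_{A'}$ in $L^1$ by continuous functions of compact support), so $\U$
is open. For $H\in\U$, the hypothesis forces $u\le u\circ\sigma$ almost
everywhere on $H$. Since the left side of Eq.~\eqref{eq:potential} is
nonnegative, $\sigma A=A$ up to a null set. The set $D$ of density points
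of $A$ is then exactly invariant under $\sigma$.

Suppose that $\U$ is not empty. Given $x\in\XX$, choose $H_0\in\U$ whose
reflection $\sigma_0$ does not fix $x$. Every $x'$ near $x$ is the image of
$\sigma_0x$ under the reflection of a half-space near $H_0$, and so
$\one_D(x')=\one_D(\sigma_0x)=\one_D(x)$. Thus $\one_D$ is locally
constant, hence constant. By the density theorem, this contradicts the
choice of $A$, and Eq.~\eqref{eq:claim} follows.

Now Eq.~\eqref{eq:claim}, together with Eq.~\eqref{eq:potential} for $A'$,
shows that $p$ also maximizes $\Phi_{A'}$ for every level set $A'$ of $v$.
Exchanging $u$ and $v$, we obtain Eq.~\eqref{eq:claim} for $u$ with the
same point $p$. By Lemma~\ref{lem:average}, the set
$\{(x,x'):d(x,p)<d(x',p),\ v(x)<v(x')\}$ is null, and likewise for $u$.
Lemma~\ref{lem:radial} completes the proof.
\end{pf}

\section{Proof of the main results}\label{sec:proofs}

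\begin{pf}[Proof of Theorems~\ref{thm:HL} and~\ref{thm:Riesz}]
{\em Normalization:} The $\ell$-th marginal of $\mu$ is $c_\ell\lambda$ for
a constant $c_\ell\in[0,\infty]$. In the Hardy-Littlewood case $c_\ell=1$.
In the Riesz case $c_\ell$ is the integral of $K$ over the other variables,
which does not depend on $x_\ell$ because the isometries act transitively.
Write
$$
F(\y)=G(\y)+\sum_{\ell=1}^mF(y_\ell\e_\ell)\,.
$$
Then $G$ has the same second differences as $F$ and vanishes on the
coordinate axes. By increasing differences, it is nondecreasing in each
variable, and so nonnegative. By equimeasurability and $F({\bf 0})=0$, the
integrals $c_\ell\int F_\pm(u_\ell\e_\ell)\,d\lambda$ do not change under
rearrangement (here $0\cdot\infty=0$), and those of the negative parts are
finite by hypothesis. Passing from $G$ to $F$ thus adds the same element of
$(-\infty,\infty]$ to both sides of the inequality. If the sides are finite
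for $F$, then this element is finite. For all claims we may therefore
assume that $F$ is nonnegative and nondecreasing.

\medskip
{\em The inequality for step functions:} Assume that the $u_i$ take
finitely many values and have bounded support, and that all $c_i$ are
finite. Let $M$ be the value of $F$ at $(\max u_1,\dots,\max u_m)$, and
take $\vv$ from Lemma~\ref{lem:greedy}. Outside a set of $\mu$-measure at
most $\eps\sum c_i$, we have $v_i(x_i)\le u_i^*(x_i)$ for all $i$. By
Lemma~\ref{lem:2pt} and the monotonicity of $F$,
$$
\I(\uu)\le\I(\vv)\le\I(\uu^*)+M\eps\sum_{i=1}^mc_i\,.
$$
Now let $\eps\to0$.

\medskip
{\em The inequality in general:} With $g_k$ from Lemma~\ref{lem:round}, set
$u_{i,k}=(g_k\circ u_i)\one_{\{d(\cdot,x^*)\le k\}}$. In the Riesz case,
define $\I_k$ by replacing each $K_{ij}$ with
$\min\{K_{ij},k\}\one_{[0,k]}$, which makes the $c_i$ finite. In the
Hardy-Littlewood case, let $\I_k=\I$. Since $u_{i,k}\le u_i$, the previous
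step gives
$$
\I_k(\uu_k)\le\I_k(\uu_k^*)\le\I(\uu^*)\,.
$$
The left side increases to $\I(\uu)$ by Lemma~\ref{lem:round} and monotone
convergence. This proves Eqs.~\eqref{eq:HL} and~\eqref{eq:Riesz}.

\medskip
{\em Equality statements:} For every half-space $H$, Lemma~\ref{lem:2pt}
and the inequality just proved give $\I(\uu)\le\I(\uu^H)\le\I(\uu^*)$. If
the outer terms are finite and equal, the equality statement of
Lemma~\ref{lem:2pt} therefore applies to every $H$. In
Theorem~\ref{thm:HL}, the pairs that violate Eq.~\eqref{eq:comonotone} then
form a null set by Lemma~\ref{lem:average}. If $u_i=u_i^*$ is strictly
radially decreasing, Lemma~\ref{lem:radial} with $p=x^*$ yields
$u_j=u_j^*$. In Theorem~\ref{thm:Riesz}, Eq.~\eqref{eq:signs} is the
hypothesis of Lemma~\ref{lem:center} for $u_i$ and $u_j$.
\end{pf}

\section{Concluding remarks}

Lemma~\ref{lem:round} needs both the adapted grid and supermodularity.
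Dyadic rounding fails for the supermodular function
$\one_{y_1\ge\sqrt2}\,\one_{y_2\ge\sqrt2}$ at $(\sqrt2,\sqrt2)$. For the
function $\one_{y_1+y_2\ge1}$, which is nondecreasing but not supermodular,
every choice of grids fails at all but countably many points of the segment
$y_1+y_2=1$.

The proof of Lemma~\ref{lem:round} does not use measurability of $F$.
Applied to the normalized integrand $G$, it exhibits $G$ as a pointwise
limit of Borel step functions. A supermodular function on $\RR^m_+$ is
therefore Borel as soon as its restrictions to the $m$ coordinate axes are,
and in Theorems~\ref{thm:HL} and~\ref{thm:Riesz} it suffices to assume
measurability there.

\end{document}
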